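\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A lattice-counting proof of Psyroukis's formula]{A lattice-counting proof of Psyroukis's formula for a Fourier--Jacobi Dirichlet series}
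\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a cuspidal Hecke eigenform on an orthogonal group of signature $(2,n+2)$. Psyroukis paired its Fourier--Jacobi coefficients with those of the Maass lift of a Poincar\'e series, and expressed the resulting Dirichlet series through standard $L$-functions. His proof rests on a theorem of Sugano. We give a short proof that quotes neither this theorem nor a substitute for it. The main steps are one unfolding and one formula for the index of the intersection of two lattices. We also restore a congruence condition missing from the original statement, and obtain Euler products with no class number hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Two Siegel cusp forms $F,G$ of degree two and weight $k$, with Fourier--Jacobi coefficients $\phi_N,\psi_N$, give rise to the series
\[
\sum_{N\ge1}\langle\phi_N,\psi_N\rangle N^{-s}.
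\]
Kohnen and Skoruppa \cite{KS} discovered that, for an eigenform $F$ and a Maass lift $G$, it equals $\langle\phi_1,\psi_1\rangle\zeta(2s-2k+4)^{-1}$ times the spinor $L$-function of $F$. They reduced this to Andrianov's Euler product \cite{And}. Gritsenko \cite{Gri} found a Hermitian analogue by factorising Hecke polynomials.

Psyroukis \cite[Theorem 8.2]{Psy} carried the argument of \cite{KS} over to orthogonal groups of signature $(2,n+2)$. He computes the adjoint of the index-raising operator $V_N$, sorts the resulting Fourier coefficients into classes by a theorem of Shimura \cite{Shi06}, and passes to adelic Fourier coefficients. The $L$-functions then enter through the main theorem of Sugano \cite{Sug}, which is quoted. The sequel by Bouganis and Psyroukis \cite{BP}, on the case $n=2$, relies on the same theorem.

The shortest treatment known to us of the local computation behind Sugano's theorem is Pollack's \cite{Pol}. In the manner of Piatetski-Shapiro and Rallis \cite{PSR}, he takes a Fourier coefficient of a generating series of Hecke operators, and he finds the Euler product of that series by induction on the rank. To do so, he lifts to $\mathrm{GSpin}$ and works in the Clifford algebra of a lattice. The volume he needs comes from the Cartan decomposition, and the Fourier coefficient is evaluated for self-dual lattices.

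In this paper we prove Psyroukis's theorem directly. In place of the adjoint of $V_N$, we observe that $V_N$ sends a Poincar\'e series to a sum of Poincar\'e series, a device going back to Petersson. In place of Sugano's theorem, we follow Pollack's plan with a more elementary input, the index formula of Lemma \ref{index}. It plays the part of the Clifford algebra lemmas of \cite[Section 3]{Pol} and reduces everything to summing a character over a finite abelian group. No spin group, Clifford algebra, Cartan decomposition or adelic integral is needed. The prime $2$ is covered by the same argument, even when the lattice is not self-dual there.

Here is the result. Let $S$ be an even positive definite matrix of size $n\ge1$ and level $q$ for which $L=\Z^n$ is maximal. Let $F$ be a cusp form of even weight $k>n/2+2$ for the associated group $\Gamma_S\subset\SO(2,n+2)$, with Fourier--Jacobi coefficients $\phi_N$. Fix an integer $D<0$ and $r\in\Z^n$ with $D\equiv\frac12qS^{-1}[r]\pmod q$, and put $\Delta=-D/q$. Let $P_{k,D,r}$ be the Jacobi--Poincar\'e series that reproduces the $(D,r)$-th coefficient. Fix a finite set of primes $\cP$ such that
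\begin{equation}\label{primes}
\cP\ \text{contains the prime divisors of}\ \ D\det S/\gcd(2,\det S),
\end{equation}
and consider
\[
\cD(s)=\sum_{(N,\cP)=1}\langle\phi_N,V_NP_{k,D,r}\rangle N^{-s}.
\]
Put $\epsilon=1$ for even $n$ and $\epsilon=0$ for odd $n$.

\begin{introthm}
If $F$ is a Hecke eigenform at every $p\notin\cP$, then
\[
\cD(s)=\frac{L_\cP\left(F;s-k+\frac{n+2}2\right)}{\zeta_\cP(2s-2k+n+2)^{\epsilon}}
\sum_{j=1}^h\frac{A_{f_j}}{L_\cP\left(\overline{f_j};s-k+\frac{n+3}2\right)}
\sum_{i=1}^h\zeta_{\xi_i,\cP}(s-k+n+1)f_j(u_i).
\]
\end{introthm}

The $\xi_i$ represent the classes of primitive Fourier indices of norm $\Delta$, and the $u_i$ the corresponding classes of a definite orthogonal group $H(\xi)$ in $n+1$ variables. The $f_j$ form an orthonormal basis of eigenforms on $H(\xi)$, the number $A_{f_j}$ is a weighted average of Fourier coefficients of $F$, and $\zeta_{\xi_i,\cP}$ counts solutions of a quadratic congruence. Section \ref{classes} has the definitions.

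This is \cite[Theorem 8.2]{Psy}, for all $n$, $h$, $k$ and $\cP$ allowed there, with one necessary correction: $\zeta_{\xi_i,\cP}$ must count only the solutions in the residue class of $r$. The expression printed in \cite{Psy} is the sum of ours over all admissible classes $r$. The two agree when there is just one such class, as in all the examples of \cite{Psy}. See Remark \ref{correction}.

Section \ref{prelim} fixes the setting and lists the standard facts we use. Section \ref{poincare} contains the unfolding, and Section \ref{hecke} the index formula. Section \ref{classes} deals with $H(\xi)$, and Section \ref{proof} completes the proof. Section \ref{euler} is a supplement, in which the index formula yields Euler products of the kind found in \cite[Section 9]{Psy} and \cite{BP}, now for every $S$.

\begin{notation}
We write $e(z)=e^{2\pi iz}$ and $S[x]=x^tSx$. On $\Q_p$, we define $e$ through $\Q_p/\Z_p=\Z[1/p]/\Z$. The condition $(N,\cP)=1$ means that $N$ has no prime factor in $\cP$, and a subscript $\cP$ removes the Euler factors at $\cP$. Our Dirichlet series and $L$-functions are well known to converge absolutely in a right half-plane, so we treat them as formal series.
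\end{notation}

\section{Preliminaries}\label{prelim}

\subsection{Lattices}
Let $(U,Q)$ be a non-degenerate quadratic space over $\Q$ or $\Q_p$, and let $R$ be $\Z$ or $\Z_p$ accordingly. Dual lattices $M^*$ are taken with respect to $(x,y)=Q(x+y)-Q(x)-Q(y)$. A lattice $M$ is \emph{integral} if $Q(M)\subset R$. It is \emph{maximal} among integral lattices exactly when, in addition,
\begin{equation}\label{max}
y\in M^*,\ Q(y)\in R\ \Longrightarrow\ y\in M.
\end{equation}
If $M$ and $M'$ are maximal, then $M\cap M'=M\cap M'^*$ by \eqref{max}. Taking duals gives
\begin{equation}\label{dual}
(M\cap M')^*=M^*+M'.
\end{equation}

Let $\wh U$ be the space of triples $(\alpha,v,\beta)$, with $v\in U$ and scalars $\alpha,\beta$, under the form $\alpha\beta+Q(v)$. Put $\wh M=R\oplus M\oplus R$. For $x\in U$ and a scalar $t\neq0$, the maps
\[
\gamma_x(\alpha,v,\beta)=\bigl(\alpha-(v,x)-\beta Q(x),\,v+\beta x,\,\beta\bigr),\qquad
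\delta_t(\alpha,v,\beta)=(t\alpha,v,t^{-1}\beta)
\]
lie in $\SO(\wh U)$. They satisfy $\gamma_x\gamma_y=\gamma_{x+y}$ and $\delta_t\gamma_x=\gamma_{tx}\delta_t$. The Iwasawa decomposition takes the following form.

\begin{lemma}\label{iwasawa}
The lattices $\Lambda(t,M,x)=\gamma_x\delta_t\wh M$ list each maximal lattice of $\wh U$ once, as $t$ runs over $\Q_{>0}$ (respectively $p^\Z$), $M$ over the maximal lattices of $U$, and $x$ over $U/tM$.
\end{lemma}

\begin{proof}
These lattices are maximal by \eqref{max}, and depend only on $x$ modulo $tM$. Conversely, let $\Lambda$ be maximal, and let $z=(t,0,0)$ generate its intersection with the first axis. By \eqref{max}, $z$ is primitive in $\Lambda^*$, so $(z,y)=1$ for some $y\in\Lambda$. Subtracting $Q(y)z$ makes $y$ isotropic, and then $y=\gamma_x(0,0,t^{-1})$ for some $x$. The unimodular plane $Rz+Ry$ splits off, so $\gamma_{-x}\Lambda=\delta_t\wh M$ with $M$ maximal. Finally, $\Lambda$ determines the coset $t^{-1}x+M$, as the set of middle coordinates of its vectors with last coordinate $t^{-1}$.
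\end{proof}

Give $V=\Q^n$ the form $Q(x)=-\frac12S[x]$, and put
\[
V_0=\wh V,\quad L_0=\wh L,\quad G^*=\SO(V_0),\qquad V_1=\wh{V_0},\quad L_1=\wh{L_0},\quad G=\SO(V_1).
\]
The level $q$ is the least positive integer with $qQ(L^*)\subset\Z$. Let $G^+_\Q$ be the group of rational points of the identity component $G^0_\R$.

We use two classical facts due to Eichler; see \cite[\S\S91, 102, 104]{OM} and \cite[Remark 2.4(5)]{Shi06}. First, over $\Q_p$ the maximal lattices of $U$ form one $\SO(U)$-orbit, which is a single lattice if $U$ is anisotropic. Second, the maximal lattices of $V_0$ form one $G^*_\Q$-orbit, and those of $V_1$ form one $G^+_\Q$-orbit.

\subsection{Local $L$-factors}
\begin{defn}
A space $U$ over $\Q_p$ is \textbf{good} if it has an integral lattice $M$ with $[M^*:M]\le2$.
\end{defn}

By \eqref{primes}, the spaces $V,V_0,V_1$ are good at every $p\notin\cP$. For $M$ as in the definition, a vector $y\in M^*\setminus M$ can exist only if $p=2$. It then has $(y,y)\notin\Z_2$, since otherwise $y\in M^{**}=M$. Hence
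\begin{equation}\label{good}
pM^*\subset M,\qquad\text{and}\qquad y\in M^*,\ pQ(y)\in\Z_p\ \Longrightarrow\ y\in M.
\end{equation}
In particular $M$ is maximal, so \eqref{good} holds for every maximal lattice of $U$. An isotropic good space has the form $\wh{U'}$ with $U'$ good. An anisotropic one has dimension at most $2$, by Chevalley--Warning and Hensel's lemma.

The Hecke algebra of $\SO(U)$, relative to the stabiliser of a maximal lattice, acts on functions on the set of maximal lattices. Let $U$ be good, of Witt index $\varrho$, and let $\alpha_1,\dots,\alpha_\varrho\in\C^\times$. The spherical vector $\omega$ of the corresponding unramified principal series is $1$ if $\varrho=0$, and for $U=\wh{U'}$ it is given by
\begin{equation}\label{omega}
\omega_{\alpha_1,\dots,\alpha_\varrho}\bigl(\Lambda(p^j,M,x)\bigr)=\bigl(\alpha_1p^{-(\dim U')/2}\bigr)^j\,\omega_{\alpha_2,\dots,\alpha_\varrho}(M).
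\end{equation}
Each $\omega$ is a Hecke eigenfunction, and by Satake \cite{Sat} every eigenfunction $\Phi$ has the same eigenvalues as some $\omega$. The standard $L$-factor of $\Phi$ is by definition
\[
L_p(\Phi;s)=\prod_{i=1}^\varrho\frac1{(1-\alpha_ip^{-s})(1-\alpha_i^{-1}p^{-s})}\times
\begin{cases}(1-p^{-2s})^{-1}&\text{if }\dim U=2\varrho+2,\\1&\text{otherwise.}\end{cases}
\]

\subsection{Modular forms}
Let $\cC\subset V_0\otimes\R$ be the cone of vectors with $Q>0$ and positive first coordinate. The group $G^0_\R$ acts on the tube domain $(V_0\otimes\R)+i\cC$ by
\[
g\bigl(-Q(Z),Z,1\bigr)=j(g,Z)\bigl(-Q(g\langle Z\rangle),g\langle Z\rangle,1\bigr),
\]
and on functions by $(F|_kg)(Z)=j(g,Z)^{-k}F(g\langle Z\rangle)$. The group $\Gamma_S$ is the stabiliser of $L_1$ in $G_\Q^+$.

Our cusp form $F$ gives a form $F_\Lambda$ for every maximal lattice $\Lambda\subset V_1$, namely $F_{gL_1}=F|_kg^{-1}$ for $g\in G^+_\Q$. It is a \emph{Hecke eigenform at $p$} if $\Lambda\mapsto F_\Lambda$ is an eigenfunction of the Hecke algebra acting on the component $\Lambda_p$. This is the definition of \cite{Sug,Psy}, with a finite adele $g$ replaced by the lattice $gL_1$.

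For a maximal lattice $M\subset V_0$, write
\[
F_{\wh M}(Z)=\sum_{\eta\in V_0}A_M(\eta)\,e((\eta,Z)),\qquad A_M(\eta)=0\ \text{ unless }\eta\in M^*\cap\cC.
\]
Then $A=A_{L_0}$ gives the Fourier coefficients of $F$. If $g\in G^*_\Q$ preserves $\cC$, then $\mathrm{diag}(1,g,1)\in G_\Q^+$ acts by $Z\mapsto gZ$ with $j=1$. The element $\gamma_x\delta_t$ acts by $Z\mapsto tZ+x$ with $j=t^{-1}$. Therefore
\begin{gather}
A_{gM}(g\eta)=A_M(\eta),\label{inv}\\
F_{\Lambda(t,M,x)}(Z)=t^{-k}\sum_\eta A_M(t\eta)\,e(-(\eta,x))\,e((\eta,Z)).\label{fourier}
\end{gather}

\section{Poincar\'e series and the $V_N$ operator}\label{poincare}

Let $\tau=u+iv$ lie in the upper half-plane and let $z=x+iy\in\C^n$. A real matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\det g>0$ sends a function $\psi$ of index $N$ to the function
\[
(\psi|g)(\tau,z)=(c\tau+d)^{-k}\,e\!\left(-\frac{N\det(g)\,cS[z]}{2(c\tau+d)}\right)\psi\!\left(\frac{a\tau+b}{c\tau+d},\frac{\det(g)z}{c\tau+d}\right)
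\]
of index $N\det g$. This is a right action (cf.\ \cite[\S4]{EZ}). Jacobi forms of index $N$ are invariant under $J=\SL_2(\Z)\ltimes L^2$, where $(\lambda,\lambda')\in L^2$ sends $\psi$ to $e\bigl(\frac N2S[\lambda]\tau+N\lambda^tSz\bigr)\psi(\tau,z+\lambda\tau+\lambda')$. Their Petersson product is
\[
\langle\phi,\psi\rangle=\int_{J\backslash(\mathbb H\times\C^n)}\phi\,\overline\psi\,e^{-2\pi NS[y]/v}\,v^{k-n-2}\,du\,dv\,dx\,dy.
\]
For $\psi$ of index $1$, one defines $V_N\psi=N^{k-1}\sum_g\psi|g$, where $g$ runs over the integral matrices of determinant $N$ modulo $\SL_2(\Z)$ on the left.

For $\eta=(m,\rho,N)\in L_0^*\cap\cC$, put $e_\eta(\tau,z)=e(m\tau+\rho^tSz)$. The coefficients in $F(\tau',z,\tau)=\sum_N\phi_N(\tau,z)e(N\tau')$ are Jacobi cusp forms of index $N$. They are even in $z$ because $k$ is even, so $\phi_N=\sum A(\eta)e_\eta$, summed over the $\eta$ with last coordinate $N$.

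The element $(\lambda,0)$ sends $e_\eta$ to $e_{\gamma_\lambda\eta}$. With $\Gamma_\infty=\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)$, the Poincar\'e series of index $N$ attached to $\eta$ is therefore
\[
P_\eta=\sum_{\sigma\in\Gamma_\infty\backslash\SL_2(\Z)}\theta_\eta|\sigma,\qquad\text{where}\quad\theta_\eta=\sum_{\lambda\in L}e_{\gamma_\lambda\eta}.
\]
The next lemma is standard (cf.\ \cite{Moc}). We prove it because we need the exact dependence on $N$.

\begin{lemma}\label{reproduce}
There is a constant $\kappa>0$, depending only on $k$ and $S$, such that every Jacobi cusp form $\phi=\sum c(\eta)e_\eta$ of index $N$ satisfies
\[
\langle\phi,P_\eta\rangle=\kappa\,N^{k-n-1}Q(\eta)^{n/2+1-k}\,c(\eta).
\]
\end{lemma}

\begin{proof}
Fix $v$ and let $(u,x,y)$ range over $\Omega_v=[0,1]\times[0,1]^n\times[0,v]^n$. Unfolding the sum over $\lambda$ and completing the square gives
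\begin{align*}
\int_{\Omega_v}\phi\,\overline{\theta_\eta}\,e^{-2\pi NS[y]/v}
&=c(\eta)\int_{\R^n}e^{-4\pi(mv+\rho^tSy)-2\pi NS[y]/v}\,dy\\
&=c(\eta)\,(\det S)^{-1/2}\left(\frac v{2N}\right)^{n/2}e^{-4\pi vQ(\eta)/N}.
\end{align*}
Unfolding the sum over $\sigma$ shows that $\langle\phi,P_\eta\rangle$ is the integral of this against $v^{k-n-2}dv$ over $v>0$. This Gamma integral has the stated value.

To justify the second unfolding, apply the same computation with $\theta_\eta$ in place of $\phi$. As $\Omega_v$ has volume $v^n$, the Cauchy--Schwarz inequality yields
\[
\int_0^\infty\left(\int_{\Omega_v}|\theta_\eta|\,e^{-\pi NS[y]/v}\right)v^{k/2-n-2}\,dv\ll\int_0^\infty v^{k/2-n/4-2}e^{-2\pi vQ(\eta)/N}\,dv,
\]
which is finite for $k>n/2+2$. This suffices because $v^{k/2}e^{-\pi NS[y]/v}|\phi|$ is bounded. It also shows that the sum over $\sigma$ converges absolutely in $L^1_{\mathrm{loc}}$, hence locally uniformly.
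\end{proof}

Let $\eta_1=(\Delta+\frac12S^{-1}[r],\,S^{-1}r,\,1)$, so that $Q(\eta_1)=\Delta$. The normalised series of the introduction is $P_{k,D,r}=\kappa^{-1}\Delta^{k-n/2-1}P_{\eta_1}$. For $d\ge1$, let $\Xi_d$ be a set of representatives of
\[
\{\eta=(m,\rho,d)\in L_0^*\ :\ Q(\eta)=\Delta,\ \ \rho\equiv S^{-1}r\bmod L\}
\]
modulo the $\gamma_\lambda$ with $\lambda\in L$. In other words, $\rho$ is taken modulo $dL$.

\begin{proposition}\label{unfold}
For every $N\ge1$,
\[
\langle\phi_N,V_NP_{k,D,r}\rangle=\sum_{ad=N}d^{k-n-1}\sum_{\eta\in\Xi_d}A(a\eta).
\]
\end{proposition}

\begin{proof}
Modulo $\Gamma_\infty$ on the left, the integral matrices of determinant $N$ are represented by $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\sigma$, with $ad=N$, $d>0$, $b\bmod d$ and $\sigma\in\Gamma_\infty\backslash\SL_2(\Z)$. Hence $V_NP_{\eta_1}=\sum_\sigma\Theta|\sigma$, where
\[
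\Theta(\tau,z)=N^{k-1}\sum_{ad=N}d^{-k}\sum_{b\bmod d}\theta_{\eta_1}\!\left(\frac{a\tau+b}d,az\right).
\]
The sum over $b$ kills a term $e_{(m,\rho,1)}$ of $\theta_{\eta_1}$ unless $d\mid m$. In that case it gives $d\,e_{a\eta}$, where $\eta=(m/d,\rho,d)$. So $\Theta=\sum_{ad=N}a^{k-1}\sum_{\eta\in\Xi_d}\theta_{a\eta}$, and
\[
V_NP_{\eta_1}=\sum_{ad=N}a^{k-1}\sum_{\eta\in\Xi_d}P_{a\eta}.
\]
Now apply Lemma \ref{reproduce}, using $Q(a\eta)=a^2\Delta$ and $a^{k-1}(ad)^{k-n-1}a^{n+2-2k}=d^{k-n-1}$.
\end{proof}

\section{The Hecke series}\label{hecke}

In this section $U$ is a good space of dimension $m$ over $\Q_p$, and $M,M'$ are maximal lattices in $U$. They have equal volume, so
\[
\nu(M,M')=[M:M\cap M']=[M+M':M']
\]
is symmetric. Define the Hecke series $T(s)$ by
\[
(T(s)\Phi)(M)=\sum_{M'}\nu(M,M')^{-s}\,\Phi(M').
\]
It is a power series in $p^{-s}$ with coefficients in the Hecke algebra. We denote its eigenvalue on an eigenfunction $\Phi$ by $\lambda_p(\Phi;s)$. We write each $t\in p^\Z$ as a fraction $a/b$ in lowest terms.

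\begin{lemma}\label{index}
Let $c$ be the order of $bx$ in $U/(M+M')$. Then
\[
\nu\bigl(\wh M,\Lambda(t,M',x)\bigr)=ab\,c^2\,\nu(M,M').
\]
\end{lemma}

\begin{proof}
The isometry $(\gamma_x\delta_t)^{-1}$ carries our two lattices to $\Lambda(t^{-1},M,-x/t)$ and $\wh{M'}$. By symmetry we may therefore assume $t=a$ and $b=1$. Put
\[
E=\{(v,\beta)\in M'\oplus\Z_p\ :\ v+\beta x\in M\},\qquad \ell(v,\beta)=(v,x)+\beta Q(x).
\]
A vector $\gamma_x(\alpha,v,\beta)$ of $\gamma_x(a\Z_p\oplus M'\oplus a^{-1}\Z_p)$ lies in $\wh M$ exactly when $(v,\beta)\in E$ and $\ell(v,\beta)\in\Z_p$. On $E$, the coordinate $\beta$ has image $c\Z_p$ and kernel $M\cap M'$. Thus $E$ has index $ac\,\nu(M,M')$ in $M'\oplus a^{-1}\Z_p$, and it remains to prove that $\ell(E)+\Z_p=c^{-1}\Z_p$.

The module $E$ is spanned by its elements with $\beta=c$, and these satisfy
\begin{equation}\label{ell}
c\,\ell(v,c)=Q(v+cx)-Q(v)\in\Z_p.
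\end{equation}
So $c\,\ell(E)\subset\Z_p$, and we are done unless $c>1$ and $c\,\ell(E)\subset p\Z_p$. In that case, taking $\beta=0$ shows that $cx/p\in(M\cap M')^*$. By \eqref{dual}, $cx/p=y-v$ with $y\in M^*$ and $v\in M'$. Since $pv+cx=py\in M$, we have $(pv,c)\in E$, and \eqref{ell} gives $p^2Q(y)\in p\Z_p$. By \eqref{good}, $y\in M$. Then $cx/p\in M+M'$, contrary to the definition of $c$.
\end{proof}

\begin{lemma}\label{charsum}
Let $\eta\in U$ satisfy $t\eta\in M'^*$. Then
\[
\sum_{x\in U/tM'}\nu\bigl(\wh M,\Lambda(t,M',x)\bigr)^{-s}e(-(\eta,x))=(1-p^{-2s})\,a^{m-s}b^{-s}\,\nu(M,M')^{1-s}\sum_c c^{m-2s},
\]
where $c$ runs over those of $1,p,p^2,\dots$ for which $\eta\in bc\,(M^*\cap M'^*)$.
\end{lemma}

\begin{proof}
If $bx$ has order $c_x$ modulo $M+M'$, then $c_x^{-2s}=(1-p^{-2s})\sum c^{-2s}$, summed over the $c\in\{1,p,\dots\}$ with $bcx\in M+M'$. Insert this into Lemma \ref{index} and sum over $x$ first. For fixed $c$, the variable $x$ runs over the group $(bc)^{-1}(M+M')/tM'$, of order $(ac)^m\nu(M,M')$. The character $e(-(\eta,x))$ is trivial on this group exactly when $\eta\in bc\,(M+M')^*$.
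\end{proof}

We use this lemma twice. The case $\eta=0$ gives the following known Euler factor; see \cite{GPSR,MS,Pol}.

\begin{proposition}\label{eigenvalue}
Every Hecke eigenfunction $\Phi$ on the maximal lattices of $U$ satisfies
\[
\lambda_p(\Phi;s)=L_p\left(\Phi;s+1-\tfrac m2\right)\prod_{i=0}^{\lfloor m/2\rfloor-1}(1-p^{2i-2s}).
\]
\end{proposition}

\begin{proof}
If $U$ is anisotropic, both sides are $1$. To pass from $U$ to $\wh U$, it suffices to treat the function $\omega=\omega_{\alpha_1,\alpha_2,\dots}$ of \eqref{omega} on $\wh U$. Put $\omega'=\omega_{\alpha_2,\dots}$ and $X=p^{m/2-s}$. Evaluate $T(s)\omega$ at $\wh M$ by Lemma \ref{iwasawa} and Lemma \ref{charsum}, with $\eta=0$ and $t=p^j$. This gives
\[
\lambda_p(\omega;s)=\frac{1-p^{-2s}}{1-X^2}\,\lambda_p(\omega';s-1)\sum_{j\in\Z}\alpha_1^jX^{|j|}
=\frac{(1-p^{-2s})\,\lambda_p(\omega';s-1)}{(1-\alpha_1X)(1-\alpha_1^{-1}X)}.
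\]
The right side of the asserted formula obeys the same recursion.
\end{proof}

\section{Relation to the group $H(\xi)$}\label{classes}

Let $\mathcal X$ be the set of $\eta\in V_0$ with $Q(\eta)=\Delta$ and $(\eta,L_0)=\Z$, and fix any $\xi\in\mathcal X\cap\cC$. Put $W=\xi^\perp$, and let $H(\xi)=\SO(W)$ be the stabiliser of $\xi$ in $G^*$. Let $\Gamma(L_0)$ be the stabiliser of $L_0$ in $G^*_\Q$, and let $\cM$ be the set of maximal lattices $M\subset V_0$ with $(\xi,M)=\Z$.

The group $G^*_\Q$ is transitive on maximal lattices and, by Witt's theorem, on vectors of norm $\Delta$. So $\Gamma(L_0)\backslash\mathcal X$ and $H(\xi)_\Q\backslash\cM$ both classify the pairs $(\eta,M)$ with $Q(\eta)=\Delta$, $M$ maximal and $(\eta,M)=\Z$, up to $G^*_\Q$. The number $h$ of classes is finite by reduction theory. Choose representatives
\[
\xi_i=g_i\xi\in\mathcal X,\qquad M_i=g_i^{-1}L_0\in\cM\qquad(g_i\in G^*_\Q,\ 1\le i\le h).
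\]
As $\delta_{-1}\in\Gamma(L_0)$, we may take $\xi_i\in\cC$, and then $g_i$ preserves $\cC$.

By \cite[Theorem 2.2]{Shi06}, $\cM$ is a single orbit of the adele group $H(\xi)_{\mathbb A}$, so $M_i=u_iL_0$ for some adeles $u_i$. Thus the automorphic forms on $H(\xi)$ in \cite{Psy} are the functions $f$ on $H(\xi)_\Q\backslash\cM$, and we write $f(u_i)$ for $f(M_i)$. Shimura's theorem serves only to match this notation and is not used in the proof.

Let $e_i$ be the order of the stabiliser of $M_i$ in $H(\xi)_\Q$, and let $\mu=\sum_ie_i^{-1}$. Put
\[
\langle f,f'\rangle=\frac1\mu\sum_{i=1}^h\frac{f(u_i)\overline{f'(u_i)}}{e_i},\qquad
A_f=\frac1\mu\sum_{i=1}^h\frac{A(\xi_i)\overline{f(u_i)}}{e_i}.
\]
If $\eta\in\Xi_d$ lies in $pL_0^*$, then $p$ divides both $d$ and $qQ(\eta)=-D$. Hence $\Xi_d\subset\mathcal X\cap\cC$ whenever $(d,\cP)=1$. We define
\[
n_r(\xi_i;d)=\#\bigl(\Xi_d\cap\Gamma(L_0)\xi_i\bigr),\qquad
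\zeta_{\xi_i,\cP}(s)=\sum_{(d,\cP)=1}n_r(\xi_i;d)\,d^{-s}.
\]

\begin{lemma}\label{restrict}
Let $p\notin\cP$. Then $W_p$ is good. The map $M\mapsto M\cap W_p$ is an $H(\xi)_p$-equivariant, $\nu$-preserving bijection from the maximal lattices $M\subset V_{0,p}$ with $\xi\in M^*$ to the maximal lattices of $W_p$. Every such $M$ has $(\xi,M)=\Z_p$.
\end{lemma}

\begin{proof}
Let $M,M'$ be two such lattices, possibly equal. We claim that $(\xi,M\cap M')=\Z_p$. Otherwise \eqref{dual} gives $\xi-pv=py$ with $v\in M'$ and $y\in M^*$. Since $qQ(y)\in\Z_p$, we get $-D\equiv qQ(\xi-pv)\equiv0\pmod p$, contrary to \eqref{primes}.

So there is $z\in M\cap M'$ with $(\xi,z)=1$. Then $M=(M\cap W_p)\oplus\Z_pz$, and likewise for $M'$ and $M\cap M'$. Hence the map preserves $\nu$ and is injective.

The component of $z$ orthogonal to $W_p$ is $\xi/(\xi,\xi)$. Up to units, the Gram determinants therefore satisfy
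\[
\det(M\cap W_p)=(\xi,\xi)\det M=2\det(M)/q.
\]
The group $M^*/M$ has order at most $2$ and is killed by $q$, so $\det M$ divides $q$. Thus $\det(M\cap W_p)$ divides $2$, which shows that $W_p$ is good and $M\cap W_p$ is maximal. The map is onto because it is equivariant and $\SO(W_p)$ is transitive on maximal lattices.
\end{proof}

For $p\notin\cP$, the Hecke algebra of $W_p$ thus acts on functions on $\cM$, and its Hecke series is
\begin{equation}\label{Tp}
(T_p(s)f)(M)=\sum_{M'}\nu(M_p,M'_p)^{-s}f(M').
\end{equation}
Here $M'$ runs over the maximal lattices that differ from $M$ at most at $p$ and satisfy $\xi\in M'^*$.

For $f,f'$ on $H(\xi)_\Q\backslash\cM$, the series $\mu\langle T_p(s)f,f'\rangle$ is the sum of $\nu(M_p,M'_p)^{-s}f(M')\overline{f'(M)}$ over the $H(\xi)_\Q$-orbits of such pairs $(M,M')$, each divided by the order of its stabiliser. Since $\nu$ is symmetric, an eigenfunction $f'$ satisfies
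\begin{equation}\label{adjoint}
\langle T_p(s)f,f'\rangle=\lambda_p(\overline{f'};s)\,\langle f,f'\rangle.
\end{equation}

\section{Relation to the standard $L$-function}\label{proof}

From now on $F$ is a Hecke eigenform at every $p\notin\cP$, and
\[
w=s-k+n+2.
\]
For $l\ge1$, define a function $B_l$ on $\cM$ by $B_l(M)=A_M(l\xi)$. By \eqref{inv}, it is $H(\xi)_\Q$-invariant and $B_l(u_i)=A(l\xi_i)$. We now use Lemma \ref{charsum} for the second time.

\begin{proposition}\label{key}
If $p\notin\cP$ and $p\nmid l$, then
\[
\lambda_p(F;w)\,B_l=(1-p^{-2w})\sum_{a=1,p,p^2,\dots}a^{-s}\,T_p(w-1)B_{al}.
\]
\end{proposition}

\begin{proof}
Let $M\in\cM$. By Lemma \ref{iwasawa},
\[
\lambda_p(F;w)\,F_{\wh M}=\sum_{t,M',x}\nu\bigl(\wh{M_p},\Lambda(t,M'_p,x)\bigr)^{-w}F_{\Lambda(t,M',x)}.
\]
Here $t=a/b\in p^\Z$, the maximal lattice $M'$ differs from $M$ at most at $p$, and $x$ runs over $M[1/p]/tM'=V_{0,p}/tM'_p$.

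Take the Fourier coefficient at $\eta=l\xi$. By \eqref{fourier}, that of $F_{\Lambda(t,M',x)}$ is $t^{-k}A_{M'}(t\eta)e(-(\eta,x))$, which vanishes unless $t\eta\in M'^*$. So Lemma \ref{charsum}, with $m=n+2$, evaluates the sum over $x$. As $\eta\notin pM_p^*$, only the terms with $b=c=1$ and $\xi\in M'^*$ remain. We obtain
\[
\lambda_p(F;w)\,A_M(l\xi)=(1-p^{-2w})\sum_a a^{n+2-w-k}\sum_{M':\ \xi\in M'^*}\nu(M_p,M'_p)^{1-w}A_{M'}(al\xi).
\]
By \eqref{Tp}, this is the assertion.
\end{proof}

\begin{theorem}\label{main}
Let $\cP$ satisfy \eqref{primes}. Let $F$ be a cusp form for $\Gamma_S$ of even weight $k>n/2+2$, and let $f_1,\dots,f_h$ be an orthonormal basis of the functions on $H(\xi)_\Q\backslash\cM$. Suppose that $F$ and the $f_j$ are Hecke eigenforms at every $p\notin\cP$. Then
\[
\cD(s)=\frac{L_\cP\left(F;s-k+\frac{n+2}2\right)}{\zeta_\cP(2s-2k+n+2)^{\epsilon}}
\sum_{j=1}^h\frac{A_{f_j}}{L_\cP\left(\overline{f_j};s-k+\frac{n+3}2\right)}
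\sum_{i=1}^h\zeta_{\xi_i,\cP}(s-k+n+1)f_j(u_i),
\]
where $\epsilon=1$ for even $n$ and $\epsilon=0$ for odd $n$.
\end{theorem}

\begin{proof}
Put $b_j(a)=\langle B_a,f_j\rangle$, so that $b_j(1)=A_{f_j}$ and $A(a\xi_i)=\sum_jb_j(a)f_j(u_i)$. If $\eta\in\Xi_d\cap\Gamma(L_0)\xi_i$, then $\eta$ and $\xi_i$ both lie in $\cC$, and \eqref{inv} gives $A(a\eta)=A(a\xi_i)$. Proposition \ref{unfold} therefore yields
\begin{equation}\label{expand}
\cD(s)=\sum_{j=1}^h\Biggl(\sum_{(a,\cP)=1}b_j(a)a^{-s}\Biggr)\sum_{i=1}^h\zeta_{\xi_i,\cP}(s-k+n+1)f_j(u_i).
\end{equation}
Pair Proposition \ref{key} with $f_j$ and use \eqref{adjoint}. For $p\notin\cP$ and $p\nmid l$, we get
\[
\sum_{a=1,p,p^2,\dots}b_j(al)\,a^{-s}=E_{j,p}\,b_j(l),\qquad
E_{j,p}=\frac{\lambda_p(F;w)}{(1-p^{-2w})\,\lambda_p(\overline{f_j};w-1)}.
\]
Applying this one prime at a time shows that the bracket in \eqref{expand} equals $A_{f_j}\prod_{p\notin\cP}E_{j,p}$. Finally, Proposition \ref{eigenvalue} in dimensions $n+4$ and $n+1$ gives
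\[
E_{j,p}=\frac{L_p\left(F;s-k+\frac{n+2}2\right)}{L_p\left(\overline{f_j};s-k+\frac{n+3}2\right)}\cdot
\frac{\prod_{i=1}^{\lfloor n/2\rfloor+1}(1-p^{2i-2w})}{\prod_{i=1}^{\lfloor(n+1)/2\rfloor}(1-p^{2i-2w})}.
\]
The last quotient is $1$ for odd $n$, and $1-p^{-(2s-2k+n+2)}$ for even $n$.
\end{proof}

The next two remarks compare this statement with \cite[Theorem 8.2]{Psy}.

\begin{remark}
The hypotheses of \cite{Psy} imply ours. The condition $A(\xi)\ne0$ imposed there forces $\xi\in\cC$ and $D<0$. The set $\cP$ there contains the prime divisors of $D$ and the primes at which Sugano's invariant
\[
\partial_p=\dim_{\mathbb F_p}\{y\in L_p^*:pQ(y)\in\Z_p\}/L_p
\]
is non-zero. So it suffices to check that $\partial_p=0$ implies $[L_p^*:L_p]\le2$.

Suppose $\partial_p=0$, and let $y$ have order $p$ in $L_p^*/L_p$. Then $2pQ(y)=(py,y)\in\Z_p$, so $p=2$ and $4Q(y)$ is odd. For two such vectors $y,y'$, the number $4Q(y-y')$ is even, whence $y-y'\in L_p$. Also $y\ne2z$ for $z\in L_p^*$, as otherwise $4Q(y)=2(2y,z)$ would be even. Hence $L_p^*/L_p$ has order at most $2$.
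\end{remark}

\begin{remark}\label{correction}
The counting function $n(\xi_i;d)$ of \cite{Psy} omits the condition $\rho\equiv S^{-1}r\bmod L$, which is lost in the last substitution in the proof of \cite[Proposition 4.1]{Psy}. Thus $n(\xi_i;d)=\sum_rn_r(\xi_i;d)$, summed over the classes $r\bmod S\Z^n$ with $D\equiv\frac12qS^{-1}[r]\pmod q$. By Theorem \ref{main}, the right side printed in \cite{Psy} equals the sum of $\cD(s)$ over these classes.

When there is one class, we obtain the printed identity verbatim. This holds if $\det S\le2$, and by \eqref{max} it holds whenever $q\mid D$. In general the correction is needed. Take $S=(4)$, $D=-7$ and $\xi=(1,\frac14,1)$, so that the classes are $r\equiv\pm1\bmod4$. The first coefficient of $\cD(s)$ is then $A(\xi)$, while the printed right side begins with $2A(\xi)$. Moreover $A(\xi)\ne0$ for the Maass lift of the Jacobi cusp form of weight $8$ and classical index $2$, and hence for some eigenform.
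\end{remark}

\section{Explicit Euler products}\label{euler}

In \cite[Section 9]{Psy}, Euler products are extracted from the main theorem by finding matrices $S$ for which $h=1$ when $D=-q$. For $n=2$, Bouganis and Psyroukis \cite{BP} removed the condition $h=1$ by summing over the genus of $L$, and suggested that this should work for all $n$. Pollack \cite{Pol} treats a related integral of Kohnen--Skoruppa type. Lemma \ref{index} lets us carry out the suggestion of \cite{BP} when $q\mid D$.

So let $\Delta\in\Z$, $r=0$ and $\xi=(\Delta,0,1)$. For a maximal lattice $L'\subset V$, form $L_0'$ and $L_1'$ as in Section \ref{prelim}. Let $\cD_{L'}(s)$ be the series $\cD(s)$ built from $L'$ and $F_{L_1'}$ in place of $L$ and $F$.

\begin{theorem}\label{product}
Let $L'$ run over the maximal lattices of $V$ with $L'_p=L_p$ for all $p\in\cP$. Then, with $w=s-k+n+2$,
\[
\sum_{L'}[L:L\cap L']^{1-w}\,\cD_{L'}(s)=A(\xi)\,L_\cP\left(F;s-k+\tfrac{n+2}2\right)\prod_{i=1}^{\lfloor n/2\rfloor+1}\zeta_\cP(2w-2i)^{-1}.
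\]
If the maximal lattices of $V$ form one $\SO(V)$-orbit, and $\mathbf 1$ is the constant function on them, then
\[
\cD(s)=\frac{A(\xi)\,L_\cP\left(F;s-k+\frac{n+2}2\right)}{L_\cP\left(\mathbf 1;s-k+\frac{n+4}2\right)\,\zeta_\cP\bigl(2s-2k+2\lceil n/2\rceil+2\bigr)}.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} at each $p\notin\cP$ in turn and evaluate at $L_0$. This gives
\[
A(\xi)\,\zeta_\cP(2w)\prod_{p\notin\cP}\lambda_p(F;w)=\sum_{(a,\cP)=1}a^{-s}\sum_M[L_0:L_0\cap M]^{1-w}A_M(a\xi),
\]
where $M$ runs over the maximal lattices that agree with $L_0$ at $\cP$ and satisfy $\xi\in M^*$. Write $M=\Lambda(d,L',x)$ by Lemma \ref{iwasawa}. The condition $\xi\in M^*$ says that
\[
\eta=(\gamma_x\delta_d)^{-1}\xi=\bigl((\Delta-Q(x))/d,\,-x,\,d\bigr)
\]
lies in $(L_0')^*$. This forces $d\in\Z$ and $Q(x)\in\Z$, so $x\in L'$ by \eqref{max}. The condition at $\cP$ then says that $(d,\cP)=1$ and that $L'$ is as in the statement.

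Lemma \ref{index} applies at each $p\notin\cP$ with $b=c=1$, and gives $[L_0:L_0\cap M]=d\,[L:L\cap L']$. Also $A_M(a\xi)=A_{L_0'}(a\eta)$ by \eqref{inv}. As $x$ varies modulo $dL'$, the vector $\eta$ runs over the set $\Xi_d$ for $L'$. By Proposition \ref{unfold} for $L'$, the double sum therefore equals $\sum_{L'}[L:L\cap L']^{1-w}\cD_{L'}(s)$. Proposition \ref{eigenvalue} now gives the first formula.

If there is one orbit, then $\cD_{L'}=\cD$ for all $L'$. Since $\sum_{L'}[L:L\cap L']^{1-w}=\prod_{p\notin\cP}\lambda_p(\mathbf 1;w-1)$, Proposition \ref{eigenvalue} gives the second formula.
\end{proof}

\begin{remark}
For the root lattices $A_2$, $A_2\oplus A_2$, $A_4$, $E_6$ and $E_8$, the second formula with $D=-q$ agrees with \cite[Theorem 9.3]{Psy}. For $n=1$ it applies to every $S=(2t)$ with $t$ squarefree, and takes the Kohnen--Skoruppa form
\[
\zeta_\cP(2s-2k+4)\,\cD(s)=A(\xi)\,L_\cP\left(F;s-k+\tfrac32\right).
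\]
The additional quotient of Dirichlet $L$-functions in \cite[Theorem 9.2]{Psy} cancels once the character $\psi$ there is replaced by that of the plane $\xi^\perp$, namely $\left(\frac{-t}{\cdot}\right)$.
\end{remark}

\end{document}
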